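# A minimum-volume proof of the capacity theorem for the Gaussian cognitive Z-interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Marić, Goldsmith, Shamai and Cui, and independently Rini, Tuninetti and Devroye, determined the capacity region of the Gaussian cognitive Z-interference channel for cross gains with $1\le b^2\le 1+P_2/(1+P_1)$. We give a short, self-contained proof. The cognitive encoder and both decoders follow one rule: choose the codewords that span the smallest volume with the vector in hand. The analysis needs one estimate for random unit vectors and one lemma of three-dimensional geometry. It uses no multiuser coding theorem, no dirty-paper theorem and no typical sequences.

## 1. Introduction

### The theorem

The channel is
$$Y_1=X_1+Z_1,\qquad Y_2=bX_1+X_2+Z_2,$$
with real white Gaussian noises of unit variance. The messages $m_1,m_2$ are independent and uniform. Sender 1 knows both messages, and sender 2 knows only $m_2$. Sender $i$ has power $P_i$, and receiver $i$ must decode $m_i$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability.

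We measure rates in nats. Put $C(x)=\frac12\ln(1+x)$ and, for $0\le p\le P_1$,
$$S(p)=\bigl(b\sqrt{P_1-p}+\sqrt{P_2}\bigr)^2+b^2p=b^2P_1+P_2+2b\sqrt{(P_1-p)P_2}.$$

**Theorem** ([1, Proposition IV.2], with $p=\alpha P_1$). *Suppose that*
$$1\le b\le\sqrt{\frac{1+P_1+P_2}{1+P_1}},\qquad\text{that is,}\qquad b\ge1\ \text{ and }\ (b^2-1)(1+P_1)\le P_2. \tag{1}$$
*Then the capacity region is the set of pairs $R_1,R_2\ge0$ such that, for some $p\in[0,P_1]$,*
$$R_1\le C(p),\qquad R_1+R_2\le C(S(p)). \tag{2}$$

Our codes meet the power constraints for every message pair, while our converse assumes them only on average. The proof therefore covers both conventions.

### Earlier proofs

The proof in [1] has four steps.

1. Take a finite-alphabet inner bound based on Gel'fand–Pinsker binning and joint decoding. For its proof the reader is referred to [7].
2. Transfer it to Gaussian alphabets, evaluate its mutual informations for a general precoding coefficient, and substitute Costa's coefficient [8].
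3. Take the outer bound of [6].
4. Show, by algebra that is not displayed, that one constraint of the inner bound is inactive.

Rini, Tuninetti and Devroye [2, Theorem III.1], [3] independently proved the theorem by the same route. Their "primary decodes cognitive" regime also allows a second cross link.

The cleanest version of this route that I know is in [4, 5]. There the condition in step 4 is written as $I(U;Y_2)\le I(U;Y_1)$ for the binned auxiliary variable $U$. That version still starts from a finite-alphabet inner bound, and the condition must still be evaluated for the Gaussian channel.

### What is new

The contribution is a direct achievability proof that replaces steps 1, 2 and 4.

- The code is built directly in $\mathbb R^n$ and meets the power constraints exactly. It needs no quantization or typicality parameters, and its encoder cannot fail.
- One estimate, Lemma 1, does all the work of the covering, packing and joint-typicality lemmas.
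- The Gaussian rate formulas and their comparison reduce to Lemma 2. Its proof consists of an orthogonal decomposition, "base times height", and Lagrange's identity in the plane.

The converse is the classical strong-interference argument [6, 14], and I claim no novelty for it. It is given at block level, so no single-letter outer bound is needed.

Several ingredients are borrowed. The signal structure, namely Costa's precoding with receiver 2 searching both codebooks, is that of [1, 2]. Random spherical codes are classical [9] and have been used for dirty-paper coding [10, 11]. The negative logarithm of our volume is a Gaussian empirical multi-information, so our decoders are relatives of the universal decoders in [12, 13]. No result of these papers is assumed, except Shannon's single-user theorem in the degenerate case $P_1=0$.

**Normalization.** We divide all blocks of length $n$ by $\sqrt n$. The power constraints become $\|x_i\|^2\le P_i$, and the noise vectors are $z_i\sim N(0,I_n/n)$.

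## 2. Two lemmas about volumes

For nonzero vectors $a_1,\dots,a_k$, let $V(a_1,\dots,a_k)$ be the volume of the parallelotope spanned by the unit vectors $a_i/\|a_i\|$. It is a continuous function of their inner products and is unaffected by changes of sign or order. For two vectors it is the sine of their angle. For a unit vector $\xi$, base times height gives
$$V(a,\xi,y)=V(a,y)\,\operatorname{dist}\bigl(\xi,\operatorname{span}(a,y)\bigr). \tag{3}$$

**Lemma 1.** *Let $\xi,\xi'$ be independent uniform unit vectors in $\mathbb R^n$, $n\ge3$. Fix $y\ne0$, a two-dimensional subspace $L$, and $0<t<1$. Each of the events*
$$V(\xi,y)\le t,\qquad \operatorname{dist}(\xi,L)\le t,\qquad V(\xi,\xi',y)\le t$$
*has probability $t^{\,n+o(n)}$. These probabilities do not depend on $y$ or $L$.*

*Proof.* Let $D_d$ be the distance from a uniform unit vector to a fixed $d$-dimensional subspace. Writing the vector as a normalized Gaussian shows that $D_d^2\sim\mathrm{Beta}(\frac{n-d}2,\frac d2)$. So $D_d$ has density proportional to $x^{n-d-1}(1-x^2)^{d/2-1}$ on $(0,1)$. In particular, $D_2^{\,n-2}$ is uniform on $(0,1)$. Also $D_1$ has density at least $\frac2\pi x^{n-2}$, because its normalizing integral is at most $\pi/2$.

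By (3), the three variables in the lemma are distributed as $D_1$, $D_2$ and $D_1D_2'$, where $D_2'$ is an independent copy of $D_2$. Every line lies in a plane, so we may take $D_1\ge D_2$. All three probabilities therefore lie between
$$\Pr(D_1\le t)\ge\frac{t^{n-1}}{2n}\qquad\text{and}\qquad \Pr(D_2D_2'\le t)=t^{n-2}\Bigl(1+(n-2)\ln\frac1t\Bigr).$$
The last equality holds because a product of two independent uniform variables is at most $x$ with probability $x(1-\ln x)$. ∎

Now fix $0<p<P_1$ and put
$$h=\sqrt{P_1-p},\qquad g=b\sqrt{P_1-p}+\sqrt{P_2},\qquad A=\sqrt{1+p},\qquad B=\sqrt{1+S(p)},$$
$$r=\sqrt{ph^2+A^4},\qquad s=A^2/r\in(0,1).$$

**Lemma 2.** *Assume (1). Let $v,w,z$ be orthonormal, and let*
$$u=\sqrt{1-s^2}\,v+sw,\qquad y_1=hv+\sqrt p\,w+z,\qquad y_2=gv+b\sqrt p\,w+z.$$
*Then*
$$V(u,y_1)=\frac sA,\qquad V(u,v,y_2)=\frac sB,\qquad V(u,y_2)\ge\frac sA.$$

*Proof.* We have $\|y_1\|^2=h^2+A^2=1+P_1$, $\ \|y_2\|=B$, and
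$$ru=\sqrt p\,h\,v+A^2w=\sqrt p\,y_1+(w-\sqrt p\,z).$$
The vector $w-\sqrt p\,z$ is orthogonal to $y_1$ and has length $A$. Hence $V(u,y_1)=A/r=s/A$.

Next, $V(u,v)=s$, and $y_2$ is at distance $1$ from $\operatorname{span}(u,v)=\operatorname{span}(v,w)$. Base times height gives $V(u,v,y_2)=s/B$.

Finally, the cosines of the angles from $u$ to $y_1$ and to $y_2$ are
$$\frac{\sqrt p}{r}\,\|y_1\|\qquad\text{and}\qquad\frac{\sqrt p}{r}\cdot\frac{hg+bA^2}{B}.$$
Lagrange's identity for the plane vectors $(h,A)$ and $(g,bA)$ reads
$$(hg+bA^2)^2=\|y_1\|^2\,(B^2+b^2-1)-A^2(g-bh)^2. \tag{4}$$
By (1), $(b^2-1)\|y_1\|^2\le P_2\le A^2(g-bh)^2$, so (4) is at most $\|y_1\|^2B^2$. The second cosine is therefore no larger in absolute value than the first. Thus $V(u,y_2)\ge V(u,y_1)$. ∎

## 3. Achievability

It suffices to achieve, for each $0<p<P_1$, all positive rates with
$$e^{R_1}<A,\qquad e^{R_2}<B/A. \tag{5}$$
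Here $B>A$, since $S(p)\ge P_1>p$. Indeed, taking closures then gives the rectangle
$$R_1\le C(p),\qquad R_2\le C(S(p))-C(p)$$
for every $p\in[0,P_1]$. Every pair satisfying (2) lies in such a rectangle: lower $p$ until $C(p)=R_1$, which does not decrease $S(p)$. If $P_1=0$, the region is $R_1=0$, $R_2\le C(P_2)$, and this is the single-user case.

### The code

Let $M_i=\lceil e^{nR_i}\rceil$ and $K=\lceil s^{-n}\rceil\ge2$. The first codebook has one bin of $K$ vectors for each of the $M_1$ values of $m_1$. The second codebook has one vector for each of the $M_2$ values of $m_2$. All these vectors are independent and uniform on the unit sphere of $\mathbb R^n$.

**Senders.** Let $v$ be the vector of $m_2$. Sender 1 selects the vector $u$ in bin $m_1$ that minimizes $V(u,v)$, and we call the minimum $D$. After changing the sign of $u$ if necessary, write
$$u=\sqrt{1-D^2}\,v+Dw,\qquad w\perp v,\quad\|w\|=1.$$
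The inputs are
$$x_1=\sqrt{P_1-p}\;v+\sqrt p\,w,\qquad x_2=\sqrt{P_2}\,v.$$
They satisfy $\|x_i\|^2=P_i$.

**Receiver 1** finds the vector $u'$ of the first codebook that minimizes $V(u',y_1)$, and outputs its bin.

**Receiver 2** finds the pair $(u',v')$, one vector from each codebook, that minimizes $V(u',v',y_2)$, and outputs the index of $v'$.

Ties and linear degeneracies have probability zero. We now fix the messages and take probabilities over the codebooks and the noise. By symmetry, the error probabilities do not depend on the messages chosen.

### The transmitted vectors

The variable $D$ is the minimum of $K$ independent copies of the first variable in Lemma 1. Hence
$$\Pr(D\le t)\le K\,t^{\,n+o(n)}\to0\qquad(0<t<s),$$
$$\Pr(D>t)\le\exp\bigl(-K\,t^{\,n+o(n)}\bigr)\to0\qquad(s<t<1).$$
So $D\to s$ in probability. The outputs are
$$y_1=hv+\sqrt p\,w+z_1,\qquad y_2=gv+b\sqrt p\,w+z_2.$$
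The noise is independent of the orthonormal pair $v,w$. Thus $\langle z_i,v\rangle$ and $\langle z_i,w\rangle$ are $N(0,1/n)$, and $\|z_i\|\to1$ in probability. By continuity, $V(u,y_1)$, $V(u,v,y_2)$ and $V(u,y_2)$ converge in probability to their values in Lemma 2.

### The rivals

Let $u'$ denote a vector of the first codebook other than the selected one, and $v'$ a vector of the second codebook other than $v$. Put $L=\operatorname{span}(u,y_2)$. An error at either receiver requires some rival to satisfy one of the inequalities below. In the third row we have divided by $V(u,y_2)$, using (3).

| Rival | Number, at most | Inequality | Limit of the right side |
|---|---|---|---|
| $u'$ | $M_1K$ | $V(u',y_1)\le V(u,y_1)$ | $s/A$ |
| $(u',v')$ | $M_1KM_2$ | $V(u',v',y_2)\le V(u,v,y_2)$ | $s/B$ |
| $(u,v')$ | $M_2$ | $\operatorname{dist}(v',L)\le V(u,v,y_2)/V(u,y_2)$ | at most $A/B$ |

Pairs $(u',v)$ cause no error, since they give the correct $m_2$.

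Fix $0<t<1$, a row, and the codebook positions of the primed vectors in that row. We claim that the probability that these positions give a rival whose left side is at most $t$ is at most $t^{\,n+o(n)}$.

In the third row, $v'$ is independent of $L$, so this is Lemma 1.

In the first two rows, $u'$ may lie in bin $m_1$, so it need not be independent of the outputs. Let $\tilde y_1,\tilde y_2$ be the outputs obtained, with the same noise, when $u'$ is deleted from the codebook before encoding. They are well defined because $K\ge2$, and they are independent of $(u',v')$. Whenever $u'$ is not selected, deleting it changes nothing, so $\tilde y_i=y_i$. The event in question is therefore contained in $\{V(u',\tilde y_1)\le t\}$ or $\{V(u',v',\tilde y_2)\le t\}$, respectively. Lemma 1 proves the claim.

In each row, write the number in the second column as $\nu^{\,n+o(n)}$ and the limit in the last column as $\tau$. Since $K=s^{-n+o(n)}$, the factors of $s$ cancel, and the three products $\nu\tau$ are at most
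$$\frac{e^{R_1}}{A},\qquad\frac{e^{R_1+R_2}}{B},\qquad\frac{e^{R_2}A}{B}.$$
By (5), all three are less than $1$. For each row choose $t$ with $\tau<t<1/\nu$. By the union bound, that row contributes at most
$$\Pr(\text{right side}>t)+(\nu t)^n e^{o(n)}\longrightarrow0.$$

So the sum of the two error probabilities, averaged over codebooks and messages, tends to zero. For each $n$, some pair of codebooks does at least as well as this average. This proves achievability.

## 4. Converse

Take a sequence of codes of rates $R_1,R_2$ with vanishing error probability and $\mathbb E\|x_i\|^2\le P_i$. The Gaussian maximizes entropy under a second-moment constraint. So for any function $x$ of the messages,
$$\mathbb E\|x\|^2\le P\quad\Longrightarrow\quad I(m_1,m_2;\,x+z_i)\le nC(P). \tag{6}$$

Write $x_2=\sqrt{P_2}\,v$ with $\mathbb E\|v\|^2\le1$, taking $v=0$ if $P_2=0$. Put $\kappa=\mathbb E\langle x_1,v\rangle$ and $p_n=P_1-\kappa^2$. By Cauchy–Schwarz, $p_n\in[0,P_1]$. Expanding the squares gives
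$$\mathbb E\|x_1-\kappa v\|^2\le p_n,\qquad \mathbb E\|bx_1+x_2\|^2\le S(p_n).$$

The messages are independent, and $v$ is a function of $m_2$. Fano's inequality and (6) therefore give
$$nR_1-o(n)\le I(m_1;y_1\mid m_2)=I(m_1;\,x_1-\kappa v+z_1\mid m_2)\le nC(p_n).$$

Given $m_2$, observing $y_2$ is the same as observing $x_1+z_2/b$. Since $b\ge1$, adding independent Gaussian noise to this simulates $y_1$. By data processing, $I(m_1;y_1\mid m_2)\le I(m_1;y_2\mid m_2)$. Using Fano's inequality for $m_2$ as well, we get
$$n(R_1+R_2)-o(n)\le I(m_1;y_2\mid m_2)+I(m_2;y_2)=I(m_1,m_2;y_2)\le nC(S(p_n)).$$

Any limit point $p$ of $(p_n)$ satisfies (2). This completes the proof of the theorem. ∎

## 5. The same proof with a second cross link

The argument also proves the real-valued case of the more general theorem in [2]. Let $Y_1=X_1+aX_2+Z_1$ with $a\in\mathbb R$, and let $b\ge1$.

The converse is unchanged, because $aX_2$ can be subtracted once $m_2$ is given.

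For achievability, redefine $h=\sqrt{P_1-p}+a\sqrt{P_2}$, and keep the formulas for $g,A,B,r,s,x_1,x_2$. In the encoder and in Lemma 2, give the $v$-component of $u$ the sign of $h$. At most one value of $p$ has $h=0$, and it is recovered by taking closures.

The upper bound on $b$ was used only to bound (4). Now $g-bh=(1-ab)\sqrt{P_2}$ and $\|y_1\|^2=1+p+h^2$. So (2) describes the capacity region whenever
$$(b^2-1)(1+p+h^2)\le(1+p)(1-ab)^2P_2\qquad\text{for all }p\in[0,P_1].$$
This is the condition $Q(\alpha)\ge0$ in the proof of [2, Theorem III.1].

## References

[1] J. Jiang, I. Marić, A. Goldsmith, S. Shamai (Shitz) and S. Cui, *On the capacity of a class of cognitive Z-interference channels*, arXiv:1007.1811 (2010).

[2] S. Rini, D. Tuninetti and N. Devroye, *New results on the capacity of the Gaussian cognitive interference channel*, arXiv:1007.1243 (2010).

[3] S. Rini, D. Tuninetti and N. Devroye, *Inner and outer bounds for the Gaussian cognitive interference channel and new capacity results*, arXiv:1010.5806 (2010).

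[4] S. Rini, E. Kurniawan and A. Goldsmith, *Primary rate-splitting achieves capacity for the Gaussian cognitive interference channel*, arXiv:1204.2083 (2012).

[5] S. Rini and C. Huppert, *On the capacity of the cognitive interference channel with a common cognitive message*, arXiv:1208.3984 (2012).

[6] I. Marić, A. Goldsmith, G. Kramer and S. Shamai (Shitz), *On the capacity of interference channels with one cooperating transmitter*, European Trans. Telecommunications 19 (2008).

[7] J. Jiang and Y. Xin, *On the achievable rate regions for interference channels with degraded message sets*, IEEE Trans. Inform. Theory 54 (2008).

[8] M. H. M. Costa, *Writing on dirty paper*, IEEE Trans. Inform. Theory 29 (1983).

[9] C. E. Shannon, *Probability of error for optimal codes in a Gaussian channel*, Bell System Tech. J. 38 (1959).

[10] A. S. Cohen and A. Lapidoth, *The Gaussian watermarking game*, IEEE Trans. Inform. Theory 48 (2002).

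[11] R. Tamir and N. Merhav, *Error exponents of the dirty-paper and Gel'fand–Pinsker channels*, arXiv:2205.07140 (2022).

[12] Y.-S. Liu and B. L. Hughes, *A new universal random coding bound for the multiple-access channel*, IEEE Trans. Inform. Theory 42 (1996).

[13] Y. Lomnitz and M. Feder, *An achievable rate for the MIMO individual channel*, arXiv:1004.1955 (2010).

[14] H. Sato, *The capacity of the Gaussian interference channel under strong interference*, IEEE Trans. Inform. Theory 27 (1981).
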